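\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Transverse force on a quantized vortex in a disordered superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an exact formula for the mean force on a pinned vortex that is
drawn slowly through a superfluid in an arbitrary static background, random
or periodic. It holds for interacting bosons or fermions in a nondegenerate
ground state, for a pin of any shape, and to all orders in the velocity. The
force is fixed by the total density, the mean mass current and one integer.
We give conditions under which the integer vanishes. For paired fermions in
Bogoliubov--de Gennes theory we prove that it vanishes for disorder of any
strength, provided the circulation is trapped on wires and the flow is below
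the Landau velocity. The Magnus force is then proportional to the total
density, even when the superfluid density is a small fraction of it.
\end{abstract}

\maketitle

A body that carries circulation through a fluid is pushed sideways by the
Magnus force, and Vinen \cite{vinen} measured the quantum of circulation in
$^4$He from the effect of this force on a vibrating wire. Thouless, Ao and
Niu (TAN) \cite{TAN} considered a vortex led through a homogeneous
superfluid by a cylindrically symmetric pinning potential. They found that
the coefficient of the vortex velocity ${\bf v}_V$ in the nondissipative
force is the circulation of the momentum density round a distant loop. With
Wexler's determination \cite{wexler} of the coefficient of the superfluid
velocity ${\bf v}_s$, this gives the force per unit length as
\be
 {\bf F}=\rho_s{\bf K}\times({\bf v}_V-{\bf v}_s)\;,
\label{eq:TAN}\ee
where ${\bf K}$ is the circulation and $\rho_s$ is the superfluid density.
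There has been a long debate about whether thermal excitations add an
Iordanskii force to this \cite{iordanskii,sonin,TGVFR}. In a homogeneous
superfluid at zero temperature, however, $\rho_s$ is the total density
$\rho$, and eq.\ (\ref{eq:TAN}) is the classical result.

A background potential reopens the question even at zero temperature. It
makes $\rho_s$ smaller than $\rho$ \cite{leggett}, and it can absorb
momentum anywhere between the core and the distant loop, so that the
argument of TAN no longer applies. They left this case open, and a
subsequent review \cite{review} judged that no exact result could be
expected for it. The approximate treatments disagree. The Berry phase of a
trial wave function counts the particles which the vortex encircles
\cite{haldane}, and it has been argued on such grounds that impurities leave
the Magnus force intact \cite{AT}. Kinetic theory and effective actions
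give a contribution from the core of a fermion vortex that cancels nearly
all of it when the core levels are not resolved
\cite{kopnin,stone,mozyrsky}. For bosons on a lattice without disorder,
Huber and Lindner \cite{huber} showed that the Berry phase per cell is
$2\pi$ times the filling plus an integer, while Sonin \cite{sonin16} has
disputed the identification of such topological numbers with the force.

In this paper we calculate the force on the pin itself, with no restriction
on the background. The first step is to go to the frame of the pin, where
the background slides past a vortex at rest. Momentum balance then gives the
sum of the forces on the pin and on the background. Next we show that the
force on the background, averaged over the position of the pin, is
quantized. This step uses the idea behind Thouless's theory of transport by
a sliding potential \cite{pump}, which has also been applied to electrons in
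a magnetic field \cite{hallcrystal}. The result is eq.\ (\ref{eq:main}).
Finally we examine the integer that occurs in it, first for the full
many-body problem and then for paired fermions, where it can be evaluated
however short the mean free path may be.

We take $N$ particles of mass $m$ in two dimensions, in a periodic
rectangular cell of area $S$ with unit normal $\hat{\bf n}$. When the pin is
at the point ${\bf r}_0$ of the background, the Hamiltonian in the frame of
the pin is
\be
 H({\bf r}_0)=\sum_j\left[{\boldsymbol\pi_j^2\over 2m}+V({\bf r}_j)
   +W({\bf r}_j+{\bf r}_0)\right]+\sum_{i<j}U({\bf r}_i-{\bf r}_j)\;,
\label{eq:H}\ee
with $\boldsymbol\pi=-i\hbar\nabla-{\bf A}$. The background $W$ is any
smooth function with the period of the cell, such as one sample of a random
potential. The interaction $U$ is bounded but can be arbitrarily strong. The
pinning potential $V$ need have no symmetry, and may include hard walls,
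which we call wires; the region open to the fluid is connected. A periodic
cell can hold a net circulation ${\bf K}=(qh/m)\hat{\bf n}$, with $q$ an
integer, only if this is compensated by a slow rotation, so we set
\be
 \nabla\times{\bf A}=m{\bf K}/S
\ee
and use the corresponding magnetic boundary conditions. The constant part of
${\bf A}$ controls the superflow, and includes the term $m{\bf v}_V$ produced
by the change of frame. In the frame of the background there is also a
uniform force of order $1/S$ on each particle, which keeps the superflow
steady while the vortex crosses the cell. Both fields vanish as the cell is
made large. We assume that the ground state $\Psi({\bf r}_0)$ is
nondegenerate for every ${\bf r}_0$. This is the generic situation, since
three parameters are needed to produce a degeneracy when time reversal
symmetry is broken.

Let ${\bf r}_0$ move with constant velocity ${\bf v}_V$, and let a dot stand
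for ${\bf v}_V\cdot\nabla_0$, where $\nabla_0$ is the gradient with respect
to ${\bf r}_0$. The state that follows this motion can be constructed by the
standard adiabatic iteration \cite{iteration}. We start from the projector
$P_0=|\Psi\rangle\langle\Psi|$, define $G_k=i\hbar[\dot P_k,P_k]$, and take
$P_{k+1}$ to be the projector on the ground state of $H-G_k$. For small
enough $v_V$ these operators are smooth and periodic in ${\bf r}_0$. Since
$[G_k,P_k]=i\hbar\dot P_k$, and $P_k$ commutes with $H-G_{k-1}$, we have
\be
 i\hbar\dot P_k-[H,P_k]=[G_k-G_{k-1},P_k]\;,
\label{eq:iteration}\ee
with $G_{-1}=0$. Now $G_0$ is of order $v_V$. If $G_k-G_{k-1}$ and its
derivatives are of order $v_V^{k+1}$, the same is true of $P_{k+1}-P_k$, and
$G_{k+1}-G_k$ is smaller by one more factor of $v_V$. The right side of
eq.\ (\ref{eq:iteration}) is therefore of order $v_V^{k+1}$. We apply this
equation to a normalized vector $\Phi$ in the range of $P_k$, and multiply
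by $1-P_k$, to get
\be
 H\Phi=\epsilon\Phi+i\hbar\dot\Phi+O(v_V^{k+1})\;,
\label{eq:follow}\ee
where $\epsilon=\langle\Phi|H|\Phi\rangle-i\hbar\langle\Phi|\dot\Phi\rangle$
is real. Apart from a phase, $\Phi$ solves the time-dependent Schr\"odinger
equation to any desired order, and expectation values will be taken in this
state.

The total kinetic momentum $\boldsymbol\Pi=\sum_j\boldsymbol\pi_j$ obeys
\be
 {i\over\hbar}[H,\boldsymbol\Pi]={\boldsymbol\Pi\times{\bf K}\over S}
   -\sum_j\nabla V({\bf r}_j)-\nabla_0H\;,
\label{eq:commutator}\ee
because the interaction conserves momentum. The force on the pin is
${\bf F}=\langle\sum_j\nabla V({\bf r}_j)\rangle$, which for a wire is the
integral of the pressure on its wall, and the force on the background is
$\langle\nabla_0H\rangle$. The mass current density ${\bf j}$, measured
relative to the background and averaged over the cell, is given by
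$\langle\boldsymbol\Pi\rangle/S={\bf j}-\rho{\bf v}_V$, where $\rho=mN/S$.
With the help of eq.\ (\ref{eq:follow}) the expectation value of
eq.\ (\ref{eq:commutator}) becomes
\be
 {\bf F}+\langle\nabla_0H\rangle={\bf K}\times(\rho{\bf v}_V-{\bf j})
   -({\bf v}_V\cdot\nabla_0)\langle\boldsymbol\Pi\rangle+O(v_V^{k+1})\;.
\label{eq:balance}\ee

To find the force on the background we differentiate $\langle H\rangle$ and
use eq.\ (\ref{eq:follow}) again. The term in $\epsilon$ drops out because
$\Phi$ is normalized, and we are left with
\begin{align}
 \langle\nabla_0H\rangle
  &=\nabla_0\langle H\rangle-2\,{\rm Re}\,\langle\nabla_0\Phi|H\Phi\rangle
  \nonumber\\
  &=\nabla_0\langle H\rangle-\hbar\Omega\,\hat{\bf n}\times{\bf v}_V
   +O(v_V^{k+1})\;,
\label{eq:background}\end{align}
where
\be
 \Omega=2\,{\rm Im}\left\langle{\partial\Phi\over\partial x_0}\bigg|
   {\partial\Phi\over\partial y_0}\right\rangle\;.
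\ee
The integral of the Berry curvature $\Omega$ over the cell is $2\pi$ times
an integer $C$, the Chern number of the projector $P_k$. This projector
tends continuously to $P_0$ as $v_V\to0$, so $C$ is also the Chern number of
the ground state, and is independent of $k$ and of the velocity. The
quantization thus has no power-law corrections, just as for the Hall
conductance \cite{klein}.

We now average over ${\bf r}_0$, and denote this average by a bar. The
gradients of the periodic functions $\langle H\rangle$ and
$\langle\boldsymbol\Pi\rangle$ average to zero, and so
eqs.\ (\ref{eq:balance}) and (\ref{eq:background}) give
\be
 \overline{\bf F}={\bf K}\times(\rho{\bf v}_V-\overline{\bf j}\,)
   +{hC\over S}\,\hat{\bf n}\times{\bf v}_V\;,
\label{eq:main}\ee
with an error that vanishes faster than any power of $v_V$. This is true
for each sample separately. For a statistically homogeneous ensemble of
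backgrounds, the ensemble average of eq.\ (\ref{eq:main}) is the mean force
at any fixed position of the pin. The coefficient of
$\hat{\bf n}\times{\bf v}_V$ is $h(qN+C)/S$. No continuous change of the
disorder, the interaction or the pin can alter it unless the ground state
becomes degenerate at some ${\bf r}_0$.

Two known results are special cases. If $W=0$ the Hamiltonian does not
depend on ${\bf r}_0$, so $C=0$. No expansion is then needed, and
eq.\ (\ref{eq:commutator}) gives
${\bf F}={\bf K}\times(\rho{\bf v}_V-{\bf j})$ for any stationary ensemble.
In thermal equilibrium with the pin we have
${\bf j}=\rho_s{\bf v}_s+(\rho-\rho_s){\bf v}_V$, and we recover
eq.\ (\ref{eq:TAN}) without the assumption of cylindrical symmetry. If $W$
has a unit cell of area $S_0$, then $H({\bf r}_0)$ has the same period, so
$C$ is an integer $c$ times the number of unit cells. The coefficient is
then $h(q\nu+c)/S_0$, where $\nu$ is the number of particles per unit cell.
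This is the form found in ref.\ \cite{huber}, obtained here for the mechanical
force on a pin in the continuum.

The integer cannot be omitted in general. Consider a particle that is bound
in a deep well of the background, and does not interact with the pin or
with the other particles. It exerts no force on the pin, and its current
relative to the background is exponentially small in a large cell.
Equation (\ref{eq:main}), applied to this particle alone, gives $C=-q$, so
its mass is removed from the Magnus force. To obtain the full force we must
show that nothing of this sort is left behind as the pin goes by.

One way to do this is to count zeros, as is done for Bloch bands
\cite{kohmoto}. Let $\Psi'({\bf r}_0)$ be a second nondegenerate family of
states, with Chern number $C'$, and let $s=\langle\Psi'|O|\Psi\rangle$ be the
matrix element of a fixed operator. The vector field
\be
 {\rm Im}\,\langle\Psi|\nabla_0\Psi\rangle
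 -{\rm Im}\,\langle\Psi'|\nabla_0\Psi'\rangle-\nabla_0\arg s
\ee
does not depend on the phases of the states, and so is periodic. Away from
the zeros of $s$ its curl is the difference of the two Berry curvatures. If
the zeros are isolated, Stokes' theorem gives
\be
 C-C'=\sum_{\rm zeros}w\;,
\label{eq:zeros}\ee
where $w$ is the winding number of $s$ round a zero in the ${\bf r}_0$ plane.

For bosons we can take $\Psi'$ to be the ground state with ${\bf A}=0$. It
is positive and nondegenerate whatever $U$, $V$ and $W$ may be \cite{RS}, so
$C'=0$. For $O$ we take $\prod_j\eta({\bf r}_j)$, where $\eta$ satisfies the
magnetic boundary conditions and has its zeros at the pin. Then $O\Psi'$ is
Feynman's trial function for the vortex \cite{feynman}. Equation
(\ref{eq:zeros}) shows that $C=0$ unless, at some position of the pin, the
true state is exactly orthogonal to this trial function. It does not matter
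how small the overlap is. For either statistics we can instead take $\Psi'$
to be the ground state with one boson or one pair of fermions removed, and
$O$ to be the operator that removes it near a fixed point far from the pin.
Then $s$ is the order parameter at that point. As long as the order
parameter does not vanish there, $C$ is independent of the number of
particles, and added mass contributes its full share to the Magnus force.

For bosons circulating round a wire there is a second argument. Outside the
wire we can choose a gauge in which ${\bf A}$ and the wave functions are all
periodic. We can then replace ${\bf A}$ by $\alpha{\bf A}$, which threads a
fractional flux through the wire and changes the circulation to
$\alpha{\bf K}$. The derivation of eq.\ (\ref{eq:main}) did not use the
quantization of ${\bf K}$, so it still applies. At $\alpha=0$ the ground
state is positive, $C=0$, and the gap has a positive minimum as a function of
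${\bf r}_0$. Hence every such Bose system has a range of $\alpha$ in which
the force is exactly that given by the total density. This range includes
$\alpha=1$ unless the ground state becomes degenerate while the circulation
is being built up. The connection between the phase of a moving flux line and
such degeneracies was pointed out, for a single particle, by Aharonov
{\it et al.} \cite{aharonov}.

For paired fermions we can exclude the degeneracies altogether within
Bogoliubov--de Gennes theory. The interaction is replaced by a singlet pair
field $\Delta({\bf r};{\bf r}_0)=|\Delta|e^{i\varphi}$, smooth and periodic
in ${\bf r}_0$, which may be distorted by the disorder in any way. We take
its phase to have no net winding when ${\bf r}_0$ crosses the cell, since a
uniformly advancing phase is only a shift of the chemical potential $\mu$.
The cell contains $2q$ quanta of circulation $h/2m$. We suppose that they
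are all trapped on wires, for example on two singly quantized wires that
move together, and that $V$ consists only of their walls.

The derivation of eq.\ (\ref{eq:main}) did not use conservation of particle
number. It applies here, with the iteration performed on the projector on
the negative-energy modes, and with $\rho$ understood as the mean density.
The force ${\bf F}$ has its usual meaning in this theory, as the force
conjugate to a displacement of the wires and the pair field with the
background held fixed. The logarithmic divergence of the energy produced by
a local pair field is a $c$-number, which is removed by the usual
counterterm and enters only through $\nabla_0\langle H\rangle$. The
occupation of high levels falls as the inverse square of their energy, so
$\rho$, ${\bf j}$ and $\Omega$ are finite.

The ground state is nondegenerate if there is no solution with $E=0$ of
\be
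 H_ef+\Delta g=Ef\;,\qquad \Delta^*f-H_e^*g=Eg\;.
\label{eq:BdG}\ee
Here $H_e=\boldsymbol\pi^2/2m+W-\mu$, and $H_e^*$ has
$\boldsymbol\pi'=-i\hbar\nabla+{\bf A}$ in place of $\boldsymbol\pi$. The
amplitudes vanish on the walls, and are normalized so that
$\|f\|^2+\|g\|^2=1$. The local superfluid velocity relative to the wires is
${\bf u}=(\hbar\nabla\varphi-2{\bf A})/2m$. Let $\Delta_0$ be the least value
of $|\Delta|$ and $u_0$ the greatest value of $|{\bf u}|$, over all points
of the fluid and all ${\bf r}_0$, and choose $p_F>0$ so that
$p_F^2/2m\ge\mu-\min W$.

We take the scalar product of the first of eqs.\ (\ref{eq:BdG}) with $f$ and
of the second with $g$, and subtract. The pair field cancels from the real
part, which gives
\be
 \|\boldsymbol\pi f\|^2+\|\boldsymbol\pi'g\|^2\le p_F^2+2m|E|\;.
\label{eq:kinetic}\ee
Next we take the scalar products with $e^{i\varphi}g$ and $e^{-i\varphi}f$
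respectively, and add. This time it is $W-\mu$ that cancels from the real
part, point by point. The kinetic terms can be simplified with
\be
 \boldsymbol\pi e^{i\varphi}=e^{i\varphi}(\boldsymbol\pi'+2m{\bf u})\;,\qquad
 \boldsymbol\pi'e^{-i\varphi}=e^{-i\varphi}(\boldsymbol\pi-2m{\bf u})\;,
\ee
and there are no surface terms in the integration by parts. The result is
\begin{align}
 2E\,{\rm Re}\,\langle f|e^{i\varphi}g\rangle
 ={}&\int|\Delta|\,(|f|^2+|g|^2)\,d^2r\nonumber\\
  &+{\rm Re}\left[\langle\boldsymbol\pi f|e^{i\varphi}{\bf u}g\rangle
  +\langle{\bf u}f|e^{i\varphi}\boldsymbol\pi'g\rangle\right]\;.
\label{eq:identity}\end{align}
The left side has modulus at most $|E|$, and the integral is at least
$\Delta_0$. By the Schwarz inequality and eq.\ (\ref{eq:kinetic}), the last
term has modulus at most
\be
 u_0\left(\|\boldsymbol\pi f\|\,\|g\|+\|f\|\,\|\boldsymbol\pi'g\|\right)
 \le u_0\sqrt{p_F^2+2m|E|}\le u_0\left(p_F+{m|E|\over p_F}\right)\;.
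\ee
Every quasiparticle energy therefore satisfies
\be
 |E|\ge{\Delta_0-p_Fu_0\over 1+mu_0/p_F}\;.
\label{eq:gap}\ee
This extends Anderson's theorem \cite{anderson} to nonuniform flow. The
bound involves neither the size of the cell nor the mean free path, and it
is positive whenever the flow obeys the Landau condition
\be
 p_Fu_0<\Delta_0\;.
\label{eq:landau}\ee
The condition cannot be weakened, since for uniform flow in a clean system
the gap closes at $p_Fu_0=\Delta_0$. Only an average of $|\Delta|$ occurs in
eq.\ (\ref{eq:identity}), so $\Delta_0$ can be replaced by the least value
of this average among functions that obey eq.\ (\ref{eq:kinetic}). This
allows the pair field to fall to zero at the walls.

We can now evaluate $C$. We interpolate linearly from $W$ to the constant
$\min W$, from $|\Delta({\bf r};{\bf r}_0)|$ to $|\Delta({\bf r};0)|$, and
from $\varphi({\bf r};{\bf r}_0)$ to $\varphi({\bf r};0)$. The last of these
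is possible because the difference of the two phases is single valued in
${\bf r}$, by continuity from ${\bf r}_0=0$, and periodic in ${\bf r}_0$. The
same $\Delta_0$, $u_0$ and $p_F$ serve along the whole path, so the gap
never closes. At the end of the path nothing depends on ${\bf r}_0$. Hence
$C=0$, and under the condition (\ref{eq:landau}) we have
\be
 \overline{\bf F}={\bf K}\times(\rho{\bf v}_V-\overline{\bf j}\,)
\label{eq:full}\ee
for every sample of every size, however strong the disorder.

For circular flow with one quantum round a wire of radius $a$, the speed
$u_0$ is close to $\hbar/2ma$ in a large cell. The condition is then that $a$
should exceed $\hbar p_F/2m\Delta_0$, which is of the order of the coherence
length $\xi_0$ of the clean system. This agrees with the growth of the
minigap with radius found for a columnar defect in a clean superconductor
\cite{melnikov}. For a vortex with an ordinary core and a rigid pair field
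we have only a weaker statement. The background shifts each level by at most
$\max|W|$, so eq.\ (\ref{eq:full}) holds if this is less than the lowest
excitation energy without disorder. In the adiabatic limit, any cancellation
of the type found in refs.\ \cite{kopnin,stone,mozyrsky} must be carried by
$C$, and so requires levels to pass through zero as the disorder is turned
on.

If the current is written in the two-fluid form, with the density
$\rho_n=\rho-\rho_s$ locked to a background that moves with velocity
${\bf v}_n$, eq.\ (\ref{eq:full}) becomes
\be
 \overline{\bf F}=\rho_s{\bf K}\times({\bf v}_V-{\bf v}_s)
   +\rho_n{\bf K}\times({\bf v}_V-{\bf v}_n)\;.
\label{eq:twofluid}\ee
All three coefficients are determined, and there is a term of the Iordanskii
form at zero temperature. The circulation of the momentum density round a
distant loop is still $\rho_sK$, so the expression of TAN gives only the
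first term if it is carried over to a disordered background. The difference
can be large. For a mean free path $l\ll\xi_0$ the ratio $\rho_s/\rho$ is
about $l/\xi_0$ \cite{AG}, and almost all of the force on a moving wire
comes from the second term.

It may seem odd that fluid which takes no part in the circulation should
contribute to the force, but a hydrodynamic calculation provides a check and
shows how this happens. For an incompressible superfluid in a fixed porous
medium, with ${\bf v}_s=\nabla\chi$, the Lagrangian density is
$-\rho\,\partial_t\chi-\rho_s(\nabla\chi)^2/2$, and this is also the pressure
on a wall. A moving wire has to displace the whole density, while only the
superfluid can carry the current. The backflow is therefore $\rho/\rho_s$
times its classical value, and its component along the unit tangent
$\hat{\bf t}$ at the wall is $-(\rho/\rho_s){\bf v}_V\cdot\hat{\bf t}$. The
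time derivative and the Bernoulli term then each contribute
$\rho K{\bf v}_V\cdot\hat{\bf t}/2\pi a$ to the part of the pressure that is
bilinear in $K$ and $v_V$. The superfluid density has cancelled, and
integration round the wall gives $\rho{\bf K}\times{\bf v}_V$.

We conclude that an exact law for the transverse force survives the loss of
translation invariance, and that the background can change the Magnus force
from its value for the total density only through one integer. We have
proved that this integer is zero for paired fermions with any pair field
that obeys eq.\ (\ref{eq:landau}). This includes any self-consistent pair
field that obeys it, although we have not solved the gap equation. For
interacting bosons we have proved that it is zero at small circulation, but
at a full quantum we have given only sufficient conditions. The expansion in
the velocity is made at fixed $S$, and we have not shown that it is uniform
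in $S$. Our results with a background are confined to zero temperature, and
do not describe the dissipative regime of an ordinary vortex whose core
levels are broadened into a continuum.

\end{document}
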